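# A short proof of stable rank one for stably projectionless C\*-algebras of generalized tracial rank one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elliott, Gong, Lin and Niu proved that separable simple stably projectionless C\*-algebras of generalized tracial rank at most one have stable rank one. We deduce this directly from the definition, using two algebraic identities and no comparison or divisibility theorem. The argument works for arbitrary building blocks of stable rank one. We then give short, independent proofs of the other parts of their structure theorem.

## 1. Introduction

### Definitions

We write $A^+$ for $A$ with a new unit adjoined, $\operatorname{Her}(b)=\overline{bAb}$, $\operatorname{Ped}(A)$ for the Pedersen ideal, and $T(A)$ for the tracial states. The algebra $A$ has *stable rank one* if the invertible elements are dense in $A^+$. For positive elements, $x\precsim y$ means that $x$ is a limit of elements $s^*ys$. The function $f_\varepsilon$ is $0$ on $[0,\varepsilon/2]$, is $1$ on $[\varepsilon,\infty)$, and is linear in between.

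Given finite-dimensional C\*-algebras $F_1,F_2$ and homomorphisms $\alpha_0,\alpha_1:F_1\to F_2$, put
$$
C=\{(u,g)\in C([0,1],F_2)\oplus F_1:\ u(0)=\alpha_0(g),\ u(1)=\alpha_1(g)\}.\tag{1}
$$
The class $\mathcal C_0'$ consists of the nonzero full hereditary subalgebras of those $C$ with $K_1(C)=0$, $K_0(C)_+=0$ and $0\notin\overline{T(C)}^{\,w}$. (The exclusion of the zero algebra is implicit in [EGLN].)

**Definition** [EGLN, 8.1 and 11.6]. Let $A$ be simple, with a strictly positive element $a$ of norm one. Then $A\in\mathcal D$ if there is $\kappa\in(0,1)$ with the following property. For every finite $\mathcal F\subset A$, $\varepsilon>0$ and nonzero $c\in A_+$, there are a subalgebra $D\subset A$ in $\mathcal C_0'$ and completely positive contractions $\varphi:A\to A$, $\psi:A\to D$ such that:

- $\varphi$ and $\psi$ are multiplicative on $\mathcal F$ to within $\varepsilon$;
- $\|x-\varphi(x)-\psi(x)\|<\varepsilon$ for $x\in\mathcal F\cup\{a\}$;
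- $\varphi(A)D=0$ and $\varphi(a)\precsim c$;
- $t(f_{1/4}(\psi(a)))\ge\kappa$ for all $t\in T(D)$.

A simple stably projectionless algebra $A$ has $\operatorname{gTR}(A)\le1$ if $\operatorname{Her}(b)\in\mathcal D$ for every nonzero $b\in\operatorname{Ped}(A)_+$.

Let $\widetilde T(A)$ be the cone of densely finite lower semicontinuous traces, with the topology of pointwise convergence on $\operatorname{Ped}(A)$. The set $\operatorname{LAff}_+(\widetilde T(A))$ consists of $0$ and the limits of increasing sequences of continuous linear functions that are strictly positive off $0$. The *rank* of $x\in(A\otimes\mathcal K)_+$ is the function $\tau\mapsto d_\tau(x)=\sup_\varepsilon\tau(f_\varepsilon(x))$.

### The results

The structure theory of [EGLN] culminates in the following theorem.

**Theorem A** [EGLN, Theorem 11.5]. *Every separable C\*-algebra in $\mathcal D$ has stable rank one.*

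That paper then summarizes its structure theory as follows.

**Theorem B** [EGLN, Proposition 11.11]. *Let $A$ be separable, simple and stably projectionless, with $\operatorname{gTR}(A)\le1$. Then:*

1. *$A$ has stable rank one.*
2. *Every quasitrace (that is, lower semicontinuous 2-quasitrace) on $A$ is a trace.*
3. *The rank map $\operatorname{Cu}(A)\to\operatorname{LAff}_+(\widetilde T(A))$ is an isomorphism of ordered semigroups.*
4. *If $A=\operatorname{Ped}(A)$, then $A\in\mathcal D$.*
5. *Every hereditary subalgebra $B\subset A$ has $\operatorname{gTR}(B)\le1$.*
6. *Every $M_m(A)$ is stably projectionless and has $\operatorname{gTR}(M_m(A))\le1$.*

We prove both theorems in full, using no result of [EGLN].

### Previous proofs

The proof of Theorem A in [EGLN] first establishes permanence under hereditary subalgebras (8.6) and strict comparison (9.4). It then proves a form of tracial approximate divisibility (10.2–10.6), by constructing an auxiliary simple inductive limit and applying Tikuisis's $\mathcal Z$-stability theorem. An argument of Robert [Ro] gives almost stable rank one (11.1), and a computation in the bidual finishes the proof.

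Later general theorems also derive stable rank one from regularity properties.

- Fu, Li and Lin [FLL, Corollary 6.5] proved that a separable simple tracially approximately divisible algebra is purely infinite or has stable rank one.
- Lin [L1, Theorem 1.1] obtained stable rank one for finite σ-unital simple algebras from strict comparison and surjectivity of the rank map. Thiel [Th] recently gave a short way to approximate the required ranks.
- Lin [L2] proved stable rank one and other regularity properties for algebras of essential tracial rank at most one.

To apply [FLL] or [L1] to $\mathcal D$, one needs both a proof of divisibility or comparison and the general theorem itself. For *unital* simple algebras, permanence of stable rank one under tracial approximation is known from [EN]. A version for weak tracial approximation, assuming strict comparison, is [ELNW, Theorem 6.4].

### What is new

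Section 2 proves Theorem A with none of these intermediate results. They are replaced by the identities (2) and (3) below. The proof gives a more general statement, Theorem 2, which allows any building blocks of stable rank one and assumes neither simplicity nor the existence of traces.

The reduction to zero divisors goes back to Rørdam [Rø1]. Applying the tracial approximation twice is familiar from the unital case [EN]. Lemma 1 is in the spirit of Robert's factorization into two nilpotents [Ro].

Sections 3 and 4 prove the rest of Theorem B without using stable rank one. They are streamlined forms of known arguments, credited where they occur. The tracial divisibility and uniqueness theorems of [EGLN] are neither used nor reproved.

## 2. Proof of Theorem A

Let $G$ be the closure of the invertible elements of $A^+$. It is closed under products, adjoints and scalar multiples. It contains every element $x$ with real spectrum, since $x+i\delta$ is then invertible for all $\delta>0$.

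**Lemma 1.** *Let $k\in A^+$ be self-adjoint, and let $c\in A_+$ satisfy $kc=0$. If $z\in A$ and $z^*z\precsim c$, then $k(1+z)k\in G$.*

*Proof.* We have $z=\lim_j z(z^*z)^{1/j}$ and $(z^*z)^{1/j}\precsim c^2$. So we may assume $z=rc^2s$ with $r,s\in A$. Since $kc=ck=0$,
$$
k(1+rc^2s)k=\big[k(1+rc)\big]\,\big[(1+cs)k\big].\tag{2}
$$
Recall that $xy$ and $yx$ have the same nonzero spectrum. As $(1+rc)k=k=k(1+cs)$, both factors in (2) have real spectrum. ∎

Regard $A$ as the constant sequences in $A_\infty=\ell^\infty(A)/c_0(A)$. For $c\in A_+$, a **$c$-splitting** of $A$ is a sequence of subalgebras $D_n\subset A$ of stable rank one, together with completely positive contractions $\varphi_n:A\to A$ and $\psi_n:A\to D_n$, such that:

- **(S1)** $\varphi_n(A)D_n=0$, and $\varphi_n(y)^*\varphi_n(y)\precsim c$ for all $y\in A$;
- **(S2)** the induced maps $\Phi,\Psi:A\to A_\infty$ are homomorphisms, $\Phi(y)+\Psi(y)=y$ for all $y\in A$, and $\Psi$ is injective.

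Taking adjoints in (S1) also gives $D_n\varphi_n(A)=0$.

**Theorem 2.** *A C\*-algebra $A$ that has a $c$-splitting for every nonzero $c\in A_+$ has stable rank one.*

*Proof.* Given a splitting and $x=1+y\in1+A$, put
$$
x_n'=1+\varphi_n(y),\qquad x_n''=1+\psi_n(y),\qquad x'=1+\Phi(y),\qquad x''=1+\Psi(y).
$$
The maps $x\mapsto x'$ and $x\mapsto x''$ are multiplicative on $1+A$. Since $\Phi$ and $\Psi$ are orthogonal, the ranges of these maps commute and $x=x'x''$. Also $x_n''\in G$, because $D_n$ has stable rank one.

*Step 1. If $w\in1+A$ and $ew=we=0$ for some nonzero $e\in A_+$, then $w\in G$.*

Normalize $\|e\|=1$, and put $k=(1-2e)_+\in1+A$ and $c=(2e-1)_+\in A_+$. Then $c\ne0$, $kc=0$ and $kw=wk=w$. Take a $c$-splitting. Substituting $k=k'k''$ gives
$$
(k\,w'k)\,w''=(kwk)'\,(k^2w)''=w'w''=w.\tag{3}
$$
In other words, $(kw_n'k)\,w_n''\to w$. The first factor lies in $G$ by Lemma 1 and (S1), and so does the second. Hence $w\in G$.

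*Step 2. Every $x\in1+A$ lies in $G$.*

We may assume that $x$ is not invertible. Replacing $x$ by $x^*$ if necessary, we may assume that $|x|$ is not invertible. Fix any splitting and $0<\varepsilon<1$, and put
$$
h_n=f_\varepsilon(|x_n''|)\in1+D_n,\qquad e_n=(\varepsilon/2-|x_n''|)_+\in D_n.
$$
The sequence $(e_n)$ represents $\Psi\big((\varepsilon/2-|x|)_+\big)\neq0$, so $e_n\ne0$ for infinitely many $n$.

Since $h_ne_n=0$ and $x_n'e_n=e_n$, the element $e_n$ annihilates $h_nx_n'$ on both sides. By Step 1, $x_n''h_nx_n'\in G$ for infinitely many $n$. Moreover,
$$
\|x_n''x_n'-x_n''h_nx_n'\|=\|x_n''(1-h_n)\|\le\varepsilon,\qquad x_n''x_n'\to x.
$$
Thus $\operatorname{dist}(x,G)\le\varepsilon$ for every $\varepsilon$, and $x\in G$.

The scalar multiples of elements of $1+A$ are dense in $A^+$, so $G=A^+$. ∎

**Proof of Theorem A.** We check that the definition of $\mathcal D$ supplies splittings.

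The algebras in $\mathcal C_0'$ have stable rank one. This is well known (see [GLN, Proposition 3.3]), and here is a proof. For $C$ as in (1), the algebra $C^+$ again has the form (1), with unital $\alpha_i$. The pairs $(u,g)$ with $g$ invertible and $u$ a polynomial are dense in it. For such a pair, $\det u$ has finitely many complex zeros, none at $0$ or $1$. So for small $\delta>0$ the path $t\mapsto u(t+i\delta t(1-t))$ is invertible, is close to $u$, and has the same endpoints. Hence $C$ has stable rank one. Its full hereditary subalgebras are stably isomorphic to it [Br], so they have stable rank one too [Ri, Theorem 3.6].

Now let $A\in\mathcal D$ be separable and let $c\in A_+$ be nonzero. Apply the definition with $\varepsilon=1/n$ and increasing finite sets with dense union. This gives $\varphi_n,\psi_n,D_n$ with
$$
D_n\in\mathcal C_0',\qquad t\big(f_{1/4}(\psi_n(a))\big)\ge\kappa\quad\text{for all }t\in T(D_n).\tag{4}
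$$
The induced maps $\Phi,\Psi$ are homomorphisms whose sum is the inclusion. Since $T(D_n)\neq\emptyset$, (4) forces $\|\psi_n(a)\|\ge1/8$. So $\Psi\ne0$, and $\Psi$ is injective because $A$ is simple. This is (S2).

For $y=ra$ with $r\in A$, the Schwarz inequality gives
$$
\varphi_n(y)^*\varphi_n(y)\le\varphi_n(y^*y)\le\|r\|^2\varphi_n(a)\precsim c.
$$
Such $y$ are dense in $A$, so (S1) holds. Theorem 2 now applies. ∎

Separability was used only to index the approximations by a sequence. With nets, the same proof covers every algebra in $\mathcal D$.

## 3. Permanence and comparison

For the rest of Theorem B we use four standard facts.

**(F1)** If $\|x-y\|<\varepsilon$ for positive $x,y$, then $(x-\varepsilon)_+\precsim y$ [Rø2]. Increasing sequences in the Cuntz semigroup $\operatorname{Cu}(A)$ have suprema [CEI]. For a quasitrace $\tau$, the map $d_\tau$ on $\operatorname{Cu}(A)$ preserves addition, order and these suprema, and $\tau(x)=\int_0^\infty d_\tau((x-s)_+)\,ds$ [ERS, Proposition 4.2].

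**(F2)** Let $A$ be separable and simple, and let $0\ne b\in\operatorname{Ped}(A)_+$. Then $\operatorname{Her}(b)\subset\operatorname{Ped}(A)$, and its inclusion into $A$ induces an isomorphism of Cuntz semigroups. Restriction identifies $\widetilde T(A)$ with the bounded positive traces on $\operatorname{Her}(b)$. The set $\{\tau:\tau(b)=1\}$ is a compact base of $\widetilde T(A)$. See [Pe, §5.6], [Br] and [ERS].

**(F3)** Let $A$ be simple and non-elementary, let $0\ne b\in M_m(A)_+$, and let $N\ge1$. Then $N[c]\le[b]$ for some nonzero $c\in\operatorname{Ped}(A)_+$. This follows from Glimm's lemma [RR, Proposition 3.10].

**(F4)** Let $D\in\mathcal C_0'$ and $x,y\in D_+$. If $\operatorname{rank}\pi(x)\le\operatorname{rank}\pi(y)$ for every irreducible representation $\pi$ of $D$, then $x\precsim y$. This is [GLN, Theorem 3.18], applied to the unitization of the algebra (1).

In this section $A\in\mathcal D$ is separable, and all splittings satisfy (4). Let $S$ be the set of positive traces $\tau$ on $A$ with $\|\tau\|\le1$ and $\tau(f_{1/4}(a))\ge\kappa$. It is weak\* compact, and its elements are faithful because $A$ is simple.

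**Lemma 3.** *The set $S$ is nonempty. Suppose that $x=x^*\in A$ and $\tau(x)>\gamma$ for all $\tau\in S$. Given a splitting, let self-adjoint elements $x_n\in D_n$ represent $\Psi(x)$. Then for all large $n$ we have $t(x_n)>\gamma$ for every $t\in T(D_n)$.*

*Proof.* For any choice of $t_n\in T(D_n)$, every weak\* cluster point of $(t_n\circ\psi_n)$ lies in $S$, by (S2) and (4). So $S\neq\emptyset$. If $t_n(x_n)\le\gamma$ along a subsequence, a cluster point $\tau$ of that subsequence has $\tau(x)\le\gamma$, a contradiction. ∎

**Proposition 4** (cf. [EGLN, 8.5, 8.6, 9.3]). *The algebra $A$ is stably projectionless. All $M_m(A)$ and all nonzero hereditary subalgebras of $A$ belong to $\mathcal D$.*

*Proof. Projections.* A nonzero projection $p\in A$ would give a nonzero projection $\Psi(p)$, and hence, by functional calculus, a nonzero projection in some $D_n$. Its rank in some irreducible representation would be nonzero, contradicting $K_0(C)_+=0$. So $A$ is projectionless, and in particular non-elementary.

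*Matrices.* Given $0\ne b\in M_m(A)_+$, choose $0\neq c\in A_+$ with $m[c]\le[b]$ by (F3). Tensoring a $c$-splitting with $M_m$ shows that $M_m(A)\in\mathcal D$, with the element $a\otimes1_m$ and the same $\kappa$. Hence $A$ is stably projectionless.

*Hereditary subalgebras.* Let $B=\operatorname{Her}(b)$ with $b\ge0$ and $\|b\|=1$. Fix $\gamma$ with $0<\gamma<\min_{\tau\in S}\tau(f_{1/4}(b))$. We verify the definition for $B$, with $b,\gamma$ in place of $a,\kappa$.

Given $0\ne c\in B_+$, take a $c$-splitting of $A$ and put
$$
b_n=\varphi_n(b)+\psi_n(b),\qquad s_n=(b_n-\|b_n-b\|)_+,\qquad z_n=b^{1/2}s_n^{1/2}.
$$
Since $b_n-\|b_n-b\|\le b\le1$, we have $s_n^2\le z_n^*z_n\le s_n$. The polar decomposition $z_n=v_n|z_n|$ therefore gives an isomorphism
$$
\theta_n:\operatorname{Her}(s_n)\to\operatorname{Her}(z_nz_n^*)\subset B,\qquad\theta_n(x)=v_nxv_n^*,
$$
which preserves Cuntz classes in $A$. Both $z_n$ and $|z_n|$ tend to $b$. So $v_nb\to b$, and hence $v_nxv_n^*\to x$ for all $x\in B$.

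Fix $0<\sigma<1/8$, and put $g=f_\sigma(b)$ and $g_n=f_\sigma(s_n)$, so that $g_n\to g$. The element $g_n$ lies in the orthogonal sum $C^*(\varphi_n(A))+D_n$. Hence $E_n=\overline{g_nD_ng_n}$ is a hereditary subalgebra of $D_n$, orthogonal to $g_n\varphi_n(A)g_n$. For $x\in B$ define
$$
\bar\varphi_n(x)=\theta_n(g_n\varphi_n(x)g_n),\qquad\bar\psi_n(x)=\theta_n(g_n\psi_n(x)g_n)\in\theta_n(E_n).
$$
These maps are completely positive contractions into $B$, with $\bar\varphi_n(B)\theta_n(E_n)=0$. Also $\bar\varphi_n(b)\precsim c$ in $A$, and therefore in $B$.

The arguments of $\theta_n$ above represent $\Phi(gxg)$ and $\Psi(gxg)$, and $\bar\varphi_n(x)+\bar\psi_n(x)\to gxg$. Moreover $gxg\to x$ as $\sigma\to0$. So the two approximation conditions hold on any given finite set if we take first $\sigma$ small and then $n$ large.

Finally, the elements $q_n=f_{1/4}(g_n\psi_n(b)g_n)\in E_n$ represent $\Psi(f_{1/4}(gbg))=\Psi(f_{1/4}(b))$. By Lemma 3, for large $n$ the normalized trace of $q_n$ exceeds $\gamma$ in every irreducible representation of $D_n$. In particular $E_n$ is full in $D_n$, so $\theta_n(E_n)\in\mathcal C_0'$.

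The irreducible representations of $E_n$ are obtained by restricting those of $D_n$ and discarding the zero summand. This can only increase the normalized trace of $q_n$. Tracial states of $E_n$ are averages of these normalized traces, so $t(q_n)\ge\gamma$ for all $t\in T(E_n)$. As $\theta_n(q_n)=f_{1/4}(\bar\psi_n(b))$, this is the last condition. ∎

**Proposition 5** (cf. [EGLN, 9.4]). *If $x,y\in(A\otimes\mathcal K)_+$ and $d_\tau(x)\le d_\tau(y)$ for all $\tau\in T(A)$, then $x\precsim y$.*

*Proof.* A Cuntz class is the increasing supremum of the classes of its compressions to the corners $M_m(A)$. So we may assume $0\ne x\in M_m(A)$.

Since $A$ is stably projectionless, every $z\in(A\otimes\mathcal K)_+$ has spectrum $[0,\|z\|]$. Fix $0<\varepsilon<\|x\|$. By faithfulness,
$$
\tau(f_\varepsilon(x))<d_\tau(x)\le d_\tau(y)\qquad(\tau\in S).
$$
The left side is continuous on the compact set $S$, and ranks are lower semicontinuous. So we may replace $y$ by a matrix compression, keeping $\tau(f_\varepsilon(x))<d_\tau(y)$. By compactness again, there is $\delta>0$ with
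$$
\tau(f_\varepsilon(x))<\tau(f_\delta(y))\qquad(\tau\in S).
$$
The set $S$ for $M_m(A)$ consists of the normalized extensions of the traces in $S$. By Proposition 4 we may therefore assume $x,y\in A$.

Let $c=g(y)$, where $g\ge0$ is continuous and is nonzero exactly on $(0,\delta/4)$. Then $c\ne0$ and $c\oplus(y-\delta/4)_+\precsim y$. Take a $c$-splitting. Lemma 3, applied to $f_\delta(y)-f_\varepsilon(x)$, shows that for large $n$ and every irreducible representation $\pi$ of $D_n$,
$$
\operatorname{rank}\pi\big((\psi_n(x)-\varepsilon)_+\big)\le\operatorname{Tr}\pi\big(f_\varepsilon(\psi_n(x))\big)<\operatorname{Tr}\pi\big(f_\delta(\psi_n(y))\big)\le\operatorname{rank}\pi\big((\psi_n(y)-\delta/2)_+\big).
$$
By (F1), (F4) and the orthogonality of $\varphi_n$ and $\psi_n$, for large $n$ we get
$$
\begin{aligned}
(x-2\varepsilon)_+&\precsim(\varphi_n(x)-\varepsilon)_++(\psi_n(x)-\varepsilon)_+\\
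&\precsim c\oplus(\psi_n(y)-\delta/2)_+\\
&\precsim c\oplus(\varphi_n(y)+\psi_n(y)-\delta/2)_+\\
&\precsim c\oplus(y-\delta/4)_+\precsim y.
\end{aligned}
$$
Now let $\varepsilon\to0$. ∎

## 4. Proof of Theorem B

Let $a$ be a strictly positive element of $A$ of norm one.

**Part 1.** The algebras $\operatorname{Her}(f_{1/j}(a))$ belong to $\mathcal D$ and have dense union in $A$. Apply Theorem A.

**Parts 4 and 5.** These follow from the definition, because $A=\operatorname{Her}(a)$ and $\operatorname{Ped}(B)\subset\operatorname{Ped}(A)$.

**Part 6.** Clearly $M_m(A)$ is stably projectionless. Let $0\ne b=(b_{ij})\in\operatorname{Ped}(M_m(A))_+$. Its entries lie in $\operatorname{Ped}(A)$, since $M_m(\operatorname{Ped}(A))$ is a dense ideal. Put $e=\sum_ib_{ii}$. Then $\operatorname{Her}(e)\in\mathcal D$, and $\operatorname{Her}(b)$ is a hereditary subalgebra of $M_m(\operatorname{Her}(e))$. Apply Proposition 4.

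**Part 3.** Fix $0\ne b\in\operatorname{Ped}(A)_+$, and let $K=\{\tau\in\widetilde T(A):\tau(b)=1\}$. Apply Lemma 3 and Proposition 5 to $\operatorname{Her}(b)$. By (F2), the set $K$ is nonempty and compact, and the rank map is an additive order embedding. It remains to prove surjectivity.

Let $g\ge0$ be continuous and linear on $\widetilde T(A)$, and let $\varepsilon>0$. We first find a rank within $2\varepsilon$ of $g$ on $K$. For $0<\eta<\|b\|$, the nonzero element $(b-\eta)_+$ has rank at most $1/\eta$ on $K$. So (F3) gives a nonzero $c\in\operatorname{Ped}(A)_+$ with $d_\tau(c)<\varepsilon$ on $K$.

There is $q\in\operatorname{Her}(c)_+$ with $|\tau(q)-g(\tau)|<\varepsilon$ on $K$. Otherwise the Hahn–Banach theorem gives a signed measure $\mu=\mu_+-\mu_-$ on $K$ with
$$
\int g\,d\mu<0\le\int\tau(q)\,d\mu(\tau)\qquad\text{for all }q\in\operatorname{Her}(c)_+.
$$
Put $\tau_\pm=\int\tau\,d\mu_\pm(\tau)\in\widetilde T(A)$. Then $\tau_+-\tau_-$ is positive on $\operatorname{Her}(c)$, so by (F2) we have $\tau_+=\tau_-+\sigma$ for some $\sigma\in\widetilde T(A)$. This gives $\int g\,d\mu=g(\sigma)\ge0$, a contradiction.

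We now use Thiel's rounding device [Th]. Put $z=\bigoplus_{j\ge1}(q-j)_+$, which is a finite sum. For $s>0$, the number of positive integers less than $s$ lies in $[s-1,s]$. Integrating against the spectral measure of $q$ gives
$$
0\le\tau(q)-d_\tau(z)\le d_\tau(q)\le d_\tau(c)<\varepsilon\qquad(\tau\in K).
$$
So the rank of $z$ is within $2\varepsilon$ of $g$ on $K$.

We finish as in [BPT]. Let $0\ne g=\sup_jg_j\in\operatorname{LAff}_+(\widetilde T(A))$, with $g_j$ continuous, linear, increasing and strictly positive on $K$. After multiplying $g_j$ by $1-2^{-j}$, we have $g_j<g_{j+1}$ on $K$. Approximating $(g_j+g_{j+1})/2$, choose $z_j$ whose rank lies between $g_j$ and $g_{j+1}$. The classes $[z_j]$ increase, because the rank map is an order embedding. Their supremum has rank $g$ by (F1).

**Part 2.** This follows from part 3 (compare [NR, Theorem 3.6]). Let $\rho$ be a quasitrace. By part 3 and (F1), $d_\rho$ defines an additive map $\lambda:\operatorname{LAff}_+(\widetilde T(A))\to[0,\infty]$ that preserves suprema of increasing sequences.

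For $x\in A_+$, the function $\hat x(\tau)=\tau(x)=\sup_j\tau((x-1/j)_+)$ belongs to $\operatorname{LAff}_+(\widetilde T(A))$. By (F1), it is the increasing limit of the Riemann sums
$$
\tau\mapsto2^{-m}\sum_{j\ge1}d_\tau\big((x-j2^{-m})_+\big).
$$
Hence
$$
\lambda(\hat x)=\sup_m\,2^{-m}\sum_{j\ge1}d_\rho\big((x-j2^{-m})_+\big)=\rho(x).
$$
Both $x\mapsto\hat x$ and $\lambda$ are additive. So $\rho$ is additive on $A_+$, and is therefore a trace. ∎
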